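\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\newtheorem*{mainC}{Theorem C}
\newtheorem*{mainD}{Theorem D}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wa}{\widetilde{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Id}{\mathcal{I}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lcm}{lcm}

\title{Bijective Projections on Parabolic Quotients in All Affine Types}
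\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berg, Jones, and Vazirani studied a bijection from $n$-cores with first part $k$ to $(n-1)$-cores with first part at most $k$, and Beazley, Nichols, Park, Shi, and Youcis found its analogue in type $C$. We construct such bijections for every parabolic quotient of every affine Weyl group and every proper Levi subsystem. Each is an isomorphism onto an explicit Bruhat order ideal in lower rank, shifts length by a constant, and preserves Kazhdan--Lusztig polynomials. In types $B$ and $D$ we describe the bijections on cores and count the maximal elements of their domains exactly. These domains need not be intervals. For the quotient by the finite Weyl group, we classify the Levi subsystems for which they always are, and in corank one we find the order of growth of the number of maximal elements in every type.
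\end{abstract}

\maketitle

\section{Introduction}

The cosets of a finite Weyl group $W$ in its affine Weyl group $\Wa$ label the Schubert varieties of the affine Grassmannian. In type $A$ they are encoded by core partitions, and Hanusa and Jones \cite{HJ} encoded them by symmetric cores in the other classical types. These quotients resist induction on the rank. Every proper parabolic subgroup of $\Wa$ is finite, so an affine Weyl group of smaller rank is never one of them.

A substitute in type $A$ is the bijection of Berg and Vazirani \cite{BV} from $n$-cores with first part $k$ to $(n-1)$-cores with first part at most $k$. Berg, Jones, and Vazirani \cite{BJV} realized it as a projection of root lattices and showed that it lowers length by $k$. Beazley, Nichols, Park, Shi, and Youcis \cite{BNPSY} then treated type $C$. Their map $\Phi_n$ deletes certain rows and columns of a symmetric $(2n)$-core. It takes the cores with first part $k$ bijectively to the symmetric $(2n-2)$-cores with first part at most $k-\lceil k/n\rceil$, lowers length by $k$, and respects minimal alcove walks and Bruhat order. In \cite[Section 1.2]{BNPSY} they ask for analogues in types $B$ and $D$, for a description of the intervals that make up the domains and images, and for applications to affine Schubert calculus. We address these three problems in all Lie types.

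Our starting point is that fixing the first part of a core amounts to fixing a coset of the affine Weyl group of a Levi subsystem. Such cosets have a standard theory. Their distinguished representatives are provided by the work of Deodhar \cite{Deodhar} and Dyer \cite{Dyer90} on reflection subgroups, and in the affine case they are Peterson's representatives; see \cite[Section 10]{LS}. The associated projection is the pattern map, studied for finite Weyl groups by Billey and Braden \cite{BilleyBraden}. Section~\ref{sec:proj} also borrows the idea of twisted length from Dyer \cite{Dyer92}, and an order on weights with its lifting property from Littelmann \cite{Littelmann}. Besson, Jeralds, and Kiers \cite{BJK} use twisted orders and the same cosets to describe faces of affine Demazure weight polytopes. Theirs is the closest precedent we know for Theorem~\ref{thm:general}(iii).

\subsection{Summary of the Main Results}

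Let $\Psi$ be an irreducible root system whose Dynkin diagram has node set $I$. For $J\subsetneq I$, let $\Wa_J$ be the affine Weyl group of the subsystem $\Psi_J$. For $K\subsetneq I\cup\{0\}$, let $\Wa^K$ be the corresponding parabolic quotient of $\Wa$, so that $\Wa^I=\Wa/W$. We partition $\Wa^K$ into finite sets called \emph{$J$-slices}. When $K=I$, they are the nonempty intersections of $\Wa^I$ with the left cosets of $\Wa_J$.

\begin{mainA}[Theorem~\ref{thm:main}]
For all $\Psi$, $J$, and $K$, every $J$-slice of $\Wa^K$ has a least element $d$. The map $\pi(w)=d^{-1}w$ is a poset isomorphism from the slice onto a Bruhat order ideal, cut out by explicit linear inequalities, in a parabolic quotient of a reflection subgroup isomorphic to $\Wa_J$. It lowers length by exactly $\ell(d)$ and projects minimal alcove walks to minimal alcove walks.
\end{mainA}

The statements on length, walks, and order come from Theorem~\ref{thm:general}, which holds in every Coxeter group. For $\widetilde C_n/C_n$ and $\Psi_J=C_{n-1}$, we recover the four main theorems of \cite{BNPSY}. In types $B$ and $D$ the quotient consists of the even symmetric cores, the parity of a core being that of its number of diagonal boxes. Odd cores are regarded as elements of the quotient by means of an involution recalled in Section~\ref{sec:cores}.

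\begin{mainB}[Theorems~\ref{thm:cores} and \ref{thm:count}]
Let $n\ge3$ and $k\ge2$, and put $m=\lceil k/2n\rceil$ and $q=\lceil k/n\rceil$. In types $B$ and $D$, the map $\Phi_n$ is an isomorphism of Bruhat orders from the even symmetric $(2n)$-cores with first part $k$ onto the symmetric $(2n-2)$-cores of parity $m$ with first part at most $k-q$.
\begin{enumerate}[label=(\roman*)]
\item In type $B$, it lowers length by $k-m$. Its domain has two maximal elements if $k>2n$ and $k\equiv2,\dots,n-1\pmod{2n}$, and one otherwise.
\item In type $D$, it lowers length by $k-q$. Its domain has $q$ maximal elements if $k\not\equiv0,1\pmod n$, and otherwise $m-1$, $m$, or $m+1$, according to an explicit congruence.
\end{enumerate}
\end{mainB}

One would like to replace ``order ideal'' by ``interval'' in Theorem A, as one can for the bijections of \cite{BJV} and \cite{BNPSY}. Theorem B shows that this is false in general, and the next result says exactly when it is true for $\Wa/W$. Call a node of $J$ a \emph{contact node} if it has a neighbor in $I\setminus J$.

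\begin{mainC}[Theorems~\ref{thm:class} and \ref{thm:growth}]
All $J$-slices of $\Wa/W$ are Bruhat intervals if and only if both of the following hold.
\begin{enumerate}[label=(\alph*)]
\item No node of $I\setminus J$ is adjacent to two components of $J$.
\item Each component of $J$ has exactly one contact node. This node is an end of a component of type $A$, or the short end of a component of type $C$.
\end{enumerate}
Moreover, suppose that $|I|\ge2$ and $J=I\setminus\{j\}$, and let $L$ be the set of leaves of the Dynkin diagram other than $j$. Then a slice with least element $d$ has $\Theta\big((\ell(d)+1)^{|L|-1}\big)$ maximal elements.
\end{mainC}

Finally, the projections carry information from one rank to another.

\begin{mainD}[Theorems~\ref{thm:KL} and \ref{thm:schubert}]
The map $\pi$ preserves Kazhdan--Lusztig polynomials on each slice. If $du$ lies in the slice with least element $d$, then the coefficient of the Schubert class of $u$ in the restriction of an equivariant Schubert class $\xi^z$ to the coset of $d$ is the structure constant $c_{d,z}^{du}$.
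\end{mainD}

\subsection{Applications and Directions for Future Work}

The second part of Theorem D writes branching coefficients for a Levi subgroup as structure constants. For finite flag manifolds, formulas of this kind are due to Adeyemo and Sottile \cite{AS}. In affine type $A$ it has the same shape as the shift invariance of $k$-Schur functions found by Blasiak, Morse, Pun, and Summers \cite{BMPS}. It would be interesting to derive explicit branching rules from it in other types.

The first part of Theorem D parallels the Levi reductions known for decomposition numbers \cite{Donkin} and for $q$-weight multiplicities \cite{Libedinsky}. It would also follow from Theorem A and combinatorial invariance, a proof of which was recently announced \cite{OpenAI}. We give a short direct argument.

Theorem C concerns $\Wa/W$ only, and we have not classified the interval property for the other quotients. We also leave open the question about crystals raised in \cite{BNPSY}.

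\subsection{Organization of the Paper}

Section~\ref{sec:background} fixes notation. Section~\ref{sec:proj} studies the projection in an arbitrary Coxeter group, and Section~\ref{sec:affine} deduces Theorem A. Theorems B, C, and D are proved in Sections~\ref{sec:cores}, \ref{sec:intervals}, and \ref{sec:schubert}.

\section{Coxeter Groups, Root Systems, and Alcoves}\label{sec:background}

\subsection{Reflection Subgroups}

Let $(\W,S)$ be a Coxeter system with $S$ finite. Fix a root system $R=R^+\sqcup R^-$ for $\W$ in a real vector space $E$ with an invariant symmetric bilinear form $\langle\,,\rangle$. It may come from the geometric representation, or be the set of real roots of a symmetrizable Kac--Moody algebra. The simple roots $a_s$ are linearly independent but need not span $E$. Write $r_a$ for the reflection in a root $a$, and put
\[
\Inv(w)=\{a\in R^+: wa\in R^-\}.
\]
Then $\ell(w)=|\Inv(w)|$, and for $a\in R^+$ we have $wr_a<w$ exactly when $a\in\Inv(w)$. We use the subword and lifting properties of Bruhat order. We also use that projection to a parabolic quotient preserves the order, and that comparable elements of a quotient are joined within it by a chain of covers of $\W$. See \cite[Sections 2.2 and 2.5]{BB}.

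For $f\in E$, let $R_f=\{a\in R:\langle f,a\rangle=0\}$, and let $\W_f$ be generated by the $r_a$ with $a\in R_f$. This group fixes $f$.

\begin{thm}[\cite{Deodhar}, {\cite[Section 3]{Dyer90}}]
The group $\W_f$ is a Coxeter group with root system $R_f$, positive roots $R_f^+=R_f\cap R^+$, and length function $\ell_f(u)=|\Inv(u)\cap R_f|$. Each coset $w\W_f$ contains a unique element $d$ with $dR_f^+\subseteq R^+$.
\end{thm}

We call $d$ the \emph{distinguished} element of the coset, and write $\le_f$ for Bruhat order on $\W_f$.

\subsection{Alcoves}

Let $\Psi$ be an irreducible reduced crystallographic root system spanning a Euclidean space $V$, with simple roots $\alpha_i$ for $i\in I$ and highest root $\tilde\alpha$. Let $Q^\vee$ be its coroot lattice, $\Ch$ the open dominant chamber, and $\A_\circ$ the fundamental alcove of $\Wa=Q^\vee\rtimes W$.

To fit $\Wa$ into the setting above, let $E$ be the space of affine functions on $V$. Write $\bar a\in V$ for the gradient of $a\in E$, and set $\langle a,b\rangle=(\bar a,\bar b)$. The roots are the functions $(\cdot,\alpha)+c$ with $\alpha\in\Psi$ and $c\in\Z$, and the positive roots are those which are positive on $\A_\circ$. The simple roots are $a_i=(\cdot,\alpha_i)$ for $i\in I$ and $a_0=1-(\cdot,\tilde\alpha)$.

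Fix $x\in\A_\circ$ and represent $w\in\Wa$ by the point $y(w)=w^{-1}x$. Then $y(wu)=u^{-1}y(w)$, and
\[
\Inv(w)=\{a\in R^+:a(y(w))<0\},\qquad \Wa^K=\{w:a_i(y(w))>0\text{ for all }i\in K\}.
\]
In particular, $w\in\Wa^I$ if and only if $y(w)\in\Ch$.

\section{The Projection Map $\pi$}\label{sec:proj}

In this section $\W$ is any Coxeter group and $f$ is any vector of $E$. If $w=du$ with $d$ distinguished and $u\in\W_f$, we define $\pi(w)=u$. Since $d$ preserves the signs of the roots in $R_f$, we have $\Inv(w)\cap R_f=\Inv(u)\cap R_f$.

\subsection{The Map $\pi$ and Length}

Let $\ell_\pm(w)$ be the number of $a\in\Inv(w)$ with $\pm\langle f,a\rangle>0$, and let $h=\ell_+-\ell_-$. We call $w$ \emph{$f$-positive} if $\ell_-(w)=0$.

\begin{lem}\label{lem:step}
Let $w=du$ as above, and let $s\in S$.
\begin{enumerate}[label=(\roman*)]
\item If $\langle wf,a_s\rangle\ne0$, then $sd$ is distinguished, so $\pi(sw)=u$.
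\item If $\langle wf,a_s\rangle=0$, then $d^{-1}a_s$ is a simple root of $R_f$. Its reflection $s'$ satisfies $sd=ds'$, so $\pi(sw)=s'u$.
\item In both cases, $h(sw)=h(w)+\sgn\langle wf,a_s\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $b=d^{-1}a_s$, so that $\langle f,b\rangle=\langle wf,a_s\rangle$. The sets $\Inv(sd)$ and $\Inv(d)$ differ only in the positive one of $\pm b$. In (i), this root is not in $R_f$. In (ii), we have $b\in R_f^+$ and $sd=dr_b$, and $\ell_f(r_b)=|\Inv(sd)\cap R_f|=1$. For (iii), put $c=w^{-1}a_s$. Passing from $w$ to $sw$ adds the inversion $c$ if $c$ is positive, and removes the inversion $-c$ otherwise. Either way, $h$ changes by $\sgn\langle f,c\rangle$.
\end{proof}

\begin{prop}\label{prop:length}
The function $h$ is constant on each coset $d\W_f$, and for all $u\in\W_f$,
\[
\ell(du)=h(d)+\ell_f(u)+2\ell_-(du).
\]
\end{prop}

\begin{proof}
Fix $u\in\W_f$. Since $wuf=wf$, Lemma~\ref{lem:step}(iii) shows that $h(wu)-h(w)$ is unchanged when $w$ is replaced by $sw$. Hence $h(wu)=h(w)+h(u)$ for all $w$. Thus $h$ restricts to a homomorphism $\W_f\to\Z$, which vanishes because $\W_f$ is generated by involutions. Now use $\ell(du)=\ell_f(u)+\ell_+(du)+\ell_-(du)$.
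\end{proof}

\subsection{Action of $\pi$ on Reduced Words}

Let $s_1\cdots s_p$ be a reduced word for $w=du$. Put $w_i=s_i\cdots s_p$ and $w_{p+1}=1$, so that $\Inv(w)$ consists of the roots $w_{i+1}^{-1}a_{s_i}$. Adapting the terminology of \cite{BNPSY}, call the $i$th letter \emph{parallel} if $\langle w_{i+1}f,a_{s_i}\rangle=0$, and \emph{perpendicular} otherwise.

Let $d_i$ be the distinguished element of $w_i\W_f$. By Lemma~\ref{lem:step}, a perpendicular letter has $d_i=s_id_{i+1}$. A parallel letter has $d_i=d_{i+1}$ and $s_id_i=d_is_i'$, where $s_i'$ is a simple reflection of $\W_f$. Let $P$ be any set of parallel letters. By induction from the right, the subword formed by $P$ and all the perpendicular letters has product
\begin{equation}\label{eq:subword}
d\prod_{i\in P}s_i'.
\end{equation}
There are $\ell_f(u)$ parallel letters, so the $s_i'$ together form a reduced word for $u$.

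\begin{lem}\label{lem:key}
If $w$ is $f$-positive, then every subword whose product lies in $w\W_f$ contains all the perpendicular letters.
\end{lem}

\begin{proof}
On the orbit $\W f$, draw an arrow $\mu\to r_a\mu$ whenever $a\in R^+$ and $\langle\mu,a\rangle>0$. An arrow subtracts a positive multiple of a positive root, so the arrows generate a partial order $\preceq$.

Fix $s\in S$, and let $\mu^+$ be the larger of $\mu$ and $s\mu$. Consider an arrow $\mu\to\nu=r_a\mu$. If $a=a_s$, then $\mu^+=\nu^+$. Otherwise $sa\in R^+$, so $s\mu\to s\nu$, and both $\mu$ and $s\mu$ are at most $\nu^+$. Hence $\mu\mapsto\mu^+$ preserves the order. In particular,
\begin{equation}\label{eq:lift}
\mu\preceq\nu\preceq s\nu\quad\Longrightarrow\quad s\mu\preceq s\nu.
\end{equation}

Put $f_i=w_if$. As $w$ is $f$-positive, $f_{i+1}\prec f_i$ at perpendicular letters, while $f_{i+1}=f_i$ at parallel letters. Given a subword, let $g_i$ be the image of $f$ under the product of its letters in positions $\ge i$. By \eqref{eq:lift} and descending induction, $g_i\preceq f_i$ for all $i$.

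Suppose that the subword has product in $w\W_f$, so that $g_1=f_1$, and let $i$ be the first perpendicular letter it omits. Each earlier letter $s_j$ is retained or fixes $f_j$, so $g_i=f_i$. Then $f_i=g_i=g_{i+1}\preceq f_{i+1}\prec f_i$, which is absurd.
\end{proof}

\subsection{The Map $\pi$ Preserves Bruhat Order}

\begin{thm}\label{thm:general}
Let $w=du$ be $f$-positive, with $d$ distinguished and $u\in\W_f$.
\begin{enumerate}[label=(\roman*)]
\item We have $\ell(d)=\ell_+(w)$ and $\ell(w)=\ell(d)+\ell_f(u)$.
\item In every reduced word for $w$, the perpendicular letters form a reduced word for $d$, and the reflections $s_i'$ form a reduced word for $u$.
\item The interval $[d,w]$ equals $\{z\in d\W_f:z\le w\}$ and consists of $f$-positive elements. The map $\pi$ is a poset isomorphism from it onto the interval $[1,u]$ of $\W_f$.
\end{enumerate}
\end{thm}

\begin{proof}
A reduced word for $w$ has $k=\ell_+(w)=h(d)$ perpendicular letters. Let $u'\le_fu$, and choose $P$ so that $\prod_{i\in P}s_i'$ is a reduced word for $u'$. By \eqref{eq:subword}, we obtain a subword of length $k+\ell_f(u')$ with product $du'$. Proposition~\ref{prop:length} forces this subword to be reduced and $du'$ to be $f$-positive. In particular $du'\le w$. The case $u'=1$ gives (i) and (ii).

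Conversely, if $u'\in\W_f$ and $du'\le w$, then Lemma~\ref{lem:key} and \eqref{eq:subword} give $u'\le_fu$. Applying this equivalence to each of the $f$-positive elements $du'$ in place of $w$ shows that $\pi$ is an isomorphism from $\{z\in d\W_f:z\le w\}$ onto $[1,u]$. This set is therefore contained in $[d,w]$.

Finally, let $d\le z\le w$. Choose a reduced subword for $z$, and within it a subword for $d$. The latter contains all the perpendicular letters by Lemma~\ref{lem:key}. Hence so does the former, and $z\in d\W_f$ by \eqref{eq:subword}.
\end{proof}

The hypothesis cannot be weakened. By Proposition~\ref{prop:length}, if a coset contains an $f$-positive element, then the formula $\ell(du)=\ell(d)+\ell_f(u)$ fails at each of its elements that is not $f$-positive.

\section{The Domain and Image of $\pi$ in Affine Type}\label{sec:affine}

\subsection{Slices of a Parabolic Quotient}

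Fix $J\subsetneq I$ and a dominant vector $\eta$ such that $(\eta,\alpha_i)=0$ exactly for $i\in J$. For $\zeta\in W\eta$, let $\Psi_\zeta=\Psi\cap\zeta^\perp$. Denote its span by $V_\zeta$, its Weyl group by $W_\zeta$, and its affine Weyl group by $\Wa_\zeta$. When $\zeta=\eta$ we use the subscript $J$. For $f=-(\cdot,\zeta)$ we have $\W_f=\Wa_\zeta$, which is isomorphic to $\Wa_J$ as a Coxeter group. Let
\[
\D_\zeta=\{y\in V:(y,\alpha)>0\text{ for all }\alpha\in\Psi\text{ with }(\zeta,\alpha)>0\}.
\]
This is a convex $W_\zeta$-stable cone. For $\sigma\in W$, a vector of $\sigma\Ch$ lies in $\D_\zeta$ if and only if $\sigma^{-1}\zeta$ is dominant, that is, if and only if $\zeta=\sigma\eta$.

Now fix $K\subsetneq I\cup\{0\}$ and a point $v\in\overline{\A_\circ}$ with $a_i(v)=0$ for $i\in K$. Choose $x\in\A_\circ$ so that no vector $y(w)-v$ is orthogonal to a root; this excludes countably many hyperplanes. Each $w$ then has a unique \emph{direction} $\zeta\in W\eta$ with $y(w)-v\in\D_\zeta$.

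\begin{df}
A \emph{$J$-slice} of $\Wa^K$ is a nonempty set of the form
\[
\Sigma=\{w\in\Wa^K\cap d\Wa_\zeta:w\text{ has direction }\zeta\},
\]
where $\zeta\in W\eta$ and $d$ is distinguished for $\Wa_\zeta$.
\end{df}

The $J$-slices partition $\Wa^K$. Put $K_\zeta=\{i\in K:(\zeta,\bar a_i)=0\}$. The $a_i$ with $i\in K_\zeta$ are simple roots of $\Wa_\zeta$, so they define a parabolic quotient $\Wa_\zeta^{K_\zeta}$.

\begin{thm}\label{thm:main}
Let $\Sigma$ be a $J$-slice of $\Wa^K$ as above.
\begin{enumerate}[label=(\roman*)]
\item The map $\pi$ is a poset isomorphism from $\Sigma$ onto
\[
\Id=\{u\in\Wa_\zeta^{K_\zeta}:u^{-1}y(d)-v\in\D_\zeta\},
\]
which is a finite order ideal of $\Wa_\zeta^{K_\zeta}$.
\item The least element of $\Sigma$ is $d$. For $w\in\Sigma$ we have $[d,w]\cap\Wa^K\subseteq\Sigma$ and $\ell(w)=\ell(d)+\ell_f(\pi(w))$.
\item Let $w\in\Sigma$, and project a minimal alcove walk from $\A_\circ$ to $w^{-1}\A_\circ$ orthogonally to $V_\zeta$, recording the alcove of $\Psi_\zeta$ that contains each image. Exactly $\ell(d)$ steps become repetitions, and deleting them leaves a minimal alcove walk for $\pi(w)$.
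\end{enumerate}
\end{thm}

\begin{proof}
Let $w$ have direction $\zeta$ and let $a\in\Inv(w)$. Then $a(y(w))<0\le a(v)$, so $(y(w)-v,\bar a)<0$, and hence $(\zeta,\bar a)\le0$. Thus $w$ is $f$-positive, and Theorem~\ref{thm:general} applies to it.

Next we identify the image. For $i\in K$ and any $w$, we have $a_i(y(w))=(y(w)-v,\bar a_i)$. Taking $w\in\Sigma$ shows that $(\zeta,\bar a_i)\ge0$. It follows that every $w=du$ of direction $\zeta$ satisfies $a_i(y(w))>0$ for $i\in K\setminus K_\zeta$. For $i\in K_\zeta$, the roots $wa_i$ and $ua_i$ have the same sign. Therefore $\pi(\Sigma)=\Id$.

We claim that if $du$ has direction $\zeta$ and $u'\le_fu$, then $du'$ has direction $\zeta$. We may assume that $u'=ur_a$ with $a\in R_f^+\cap\Inv(u)$. Put $y=y(du)$, so that $a(y)<0\le a(v)$. Then $y(du')-v=y-v-a(y)\bar a^\vee$ lies on the segment joining
\[
y-v\qquad\text{and}\qquad y-v-(a(y)-a(v))\bar a^\vee.
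\]
The second endpoint is the image of the first under a reflection of $W_\zeta$. Both lie in $\D_\zeta$, and the claim follows by convexity. So $\Id$ is an order ideal and $d\in\Sigma$. Theorem~\ref{thm:general} now gives (ii) and the poset isomorphism.

For finiteness, let $N$ be the set of roots with $(\zeta,\alpha)>0$. Its sum is $W_\zeta$-invariant, hence orthogonal to $V_\zeta$. On $(y(d)-v+V_\zeta)\cap\D_\zeta$, the functions $(\cdot,\alpha)$ with $\alpha\in N$ are thus positive and have constant sum, so they are bounded. Since the Dynkin diagram is connected and $J\ne I$, the set $N$ spans $V$. The region is therefore bounded, and $\Sigma$ is finite.

Finally, let $\A_\circ'$ be the alcove of $\Psi_\zeta$ containing the projection of $\A_\circ$. For any $z\in\Wa$, the projection of $z^{-1}\A_\circ$ lies in $\pi(z)^{-1}\A_\circ'$. A minimal walk consists of the alcoves $w_i^{-1}\A_\circ$ for some reduced word of $w$. So (iii) follows from Theorem~\ref{thm:general}(ii) and Lemma~\ref{lem:step}.
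\end{proof}

\subsection{The Quotient $\Wa/W$}

Through the end of Section~\ref{sec:intervals}, we take $K=I$ and $v=0$. Any $x\in\A_\circ$ is allowed, and every element of $\Wa^I$ has direction $\eta$. The slices are the nonempty sets $\Wa^I\cap d\Wa_J$, so they do not depend on $x$. We identify a slice with its set of points $y(w)$, which is the intersection of $\Ch$ with an orbit of $\Wa_J$. By Theorem~\ref{thm:general}(i), for any of these points $y$,
\begin{equation}\label{eq:drop}
\ell(d)=\sum_{\alpha\in\Psi^+\setminus\Psi_J}\lfloor(y,\alpha)\rfloor.
\end{equation}
The coroot lattice points $w(0)$ of the slice lie in the affine subspace $d(V_J)$, and $\pi$ acts on them as $d^{-1}$.

A \emph{move} from $y\in\Ch$ along $\alpha\in\Psi^+$ is the reflection of $y$ in a hyperplane $(\cdot,\alpha)=c$, where $c\in\Z$ and $c>(y,\alpha)$. It adds a positive multiple of $\alpha^\vee$ to $y$.

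\begin{lem}\label{lem:moves}
\begin{enumerate}[label=(\roman*)]
\item If $w\le w'$ in $\Wa^I$, then for every $x\in\A_\circ$ the difference $y(w')-y(w)$ is a nonnegative combination of simple coroots.
\item A point $y$ of a $J$-slice is maximal in that slice if and only if no move from $y$ along a root of $\Psi_J^+$ ends in $\D_\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $w'=wr$ covers $w$ in $\Wa^I$, where $r$ is the reflection in $(\cdot,\alpha)=c$ and $\alpha\in\Psi^+$. Both $y(w)$ and $ry(w)$ are dominant, so $c\ge1$. The hyperplane does not separate $y(w)$ from $\A_\circ$, so $c>(y(w),\alpha)$. Thus covers are moves, which proves (i).

If $w$ is not maximal in its slice, then by Theorem~\ref{thm:main}(ii) it has a cover in the slice. This is a move along $\Psi_J^+$ ending in $\Ch\subseteq\D_\eta$. Conversely, suppose that such a move $r$ takes $y=y(w)$ into $\D_\eta$. Then $wr>w$, and $\sigma^{-1}ry\in\Ch$ for some $\sigma\in W_J$. The element $wr\sigma$ lies in the slice and is the minimal representative of $wrW$, so $wr\sigma\ge w$. It differs from $w$ because $|ry|>|y|$.
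\end{proof}

Part (i) also holds for reducible root systems, by applying it to each component.

\section{The Map $\Phi_n$ on Symmetric Cores in Types $B$, $C$, and $D$}\label{sec:cores}

\subsection{Review of the Combinatorial Models}

Let $n\ge3$. The group $\widetilde C_n$ consists of the maps $y\mapsto gy+c$ of $\R^n$, where $g$ is a signed permutation and $c\in\Z^n$. The subgroup $\widetilde B_n$ requires $\sum c_i$ to be even, and $\widetilde D_n$ also requires an even number of sign changes. We read $\widetilde D_2$ as $\widetilde A_1\times\widetilde A_1$. The map $w\mapsto\lambda=w(0)$ identifies $\Wa^I$ with $\Z^n$ in type $C$, and with the vectors of even sum in types $B$ and $D$.

We recall the following from \cite[Sections 4 and 5]{HJ} and \cite[Section 4]{BNPSY}. A vector $\lambda\in\Z^n$ corresponds to the flush abacus on $2n$ runners whose last beads are at levels $(\lambda_1,\dots,\lambda_n,-\lambda_n,\dots,-\lambda_1)$. This abacus encodes a symmetric $(2n)$-core with $\sum|\lambda_i|$ diagonal boxes. If the last bead of the abacus is at level $l$ on runner $i$, then the first part of the core is $2n(l-1)+i$. The map $\Phi_n$ deletes this runner and its mirror image, and so deletes one coordinate of $\lambda$. On the diagram, it removes the rows and columns that end in the same residue modulo $2n$ as the first row and first column, respectively.

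The involution $\tau(z)=(1-z_1,z_2,\dots)$ exchanges even and odd cores. In types $B$ and $D$, we regard an odd core $\mu$ as the element $\tau(\mu)$ of the quotient.

Take $\frac12>x_1>\dots>x_n>0$, and call each set $\pm x_i+\Z$ a \emph{class}. A class has exactly one element between any two consecutive multiples of $\frac12$. Let $\theta_1<\theta_2<\cdots$ be the numbers greater than $\frac12$ in the union of the classes. Label level $l$ of runner $i$ by $l-x_i$ if $i\le n$, and by $l+x_{2n+1-i}$ if $i>n$. For $l\ge1$ this label is $\theta_{2n(l-1)+i}$, and the last beads have labels $\pm(\lambda_i-x_i)$. The point $y=y(w)$ is dominant and is a signed permutation of $x-\lambda$. Hence, for $k\ge1$,
\begin{equation}\label{eq:first}
\text{the core of }w\text{ has first part }k\iff y_1=\max_i|x_i-\lambda_i|=\theta_k.
\end{equation}
Throughout this section we put $m=\lceil k/2n\rceil$ and $q=\lceil k/n\rceil$. Thus $m=\lceil q/2\rceil$ and $\frac q2<\theta_k<\frac{q+1}2$.

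\subsection{The Bijection}

Let $\Sigma_k$ be the set of elements of $\Wa^I$ whose core has first part $k$.

\begin{thm}\label{thm:cores}
Let $k\ge1$. The map $\Phi_n$ is an isomorphism of Bruhat orders from $\Sigma_k$ onto the set of symmetric $(2n-2)$-cores with first part at most $k-q$, restricted in types $B$ and $D$ to the cores of parity $m$. It lowers length by $k$ in type $C$, by $k-m$ in type $B$, and by $k-q$ in type $D$.
\end{thm}

\begin{proof}
Let $i$ be the index of the class of $\theta_k$, and let $\lambda'$ and $x'$ be obtained from $\lambda$ and $x$ by deleting coordinate $i$. By \eqref{eq:first}, the first part is $k$ exactly when $\lambda_i$ has a prescribed value $\pm m$ and $\max_j|x_j'-\lambda_j'|<\theta_k$. The class of $\theta_k$ has $q$ elements in $(\frac12,\theta_k]$, so the other classes together have $k-q$. By \eqref{eq:first} in rank $n-1$, the inequality says that $\lambda'$ has first part at most $k-q$. This gives the bijection of sets. In types $B$ and $D$, the set $\Sigma_k$ is empty only for $k=1$, and we may exclude that case.

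Take $\eta=\e_1$ and $J=\{2,\dots,n\}$. The group $\Wa_J$ is the group of the same type acting on the last $n-1$ coordinates. Two points of $\Wa x$ have the same first coordinate exactly when they lie in the same $\Wa_J$-orbit. So $\Sigma_k$ is a $J$-slice.

We compare $\Phi_n$ with $\pi$. On $\R^{n-1}$, let $\tau'$ change the sign of the last coordinate. Let $\Omega$ be the trivial group in type $C$, the group $\langle\tau\rangle$ in type $B$, and $\langle\tau,\tau'\rangle$ in type $D$. Then $\widetilde C_{n-1}=\Wa_J\rtimes\Omega$, and $\Omega$ preserves the fundamental alcove of $\Wa_J$. Hence $y(d)=(\theta_k,\omega x')$ for some $\omega\in\Omega$.

For $w=du\in\Sigma_k$, the last $n-1$ coordinates of $y(w)$ form the vector $u^{-1}\omega x'$. This is a signed permutation both of $x'-\lambda'$ and of $x'-\omega^{-1}u(0)$. The classes are distinct, so $u(0)=\omega(\lambda')$. In type $C$ we conclude that $\pi=\Phi_n$. In types $B$ and $D$, parity forces $\omega=\tau^m$ or, in type $D$, possibly $\omega=\tau'\tau^m$. The map $\tau'$ fixes the origin and acts as a diagram automorphism, so it preserves length and order on the quotient. Theorem~\ref{thm:main} therefore shows that $\Phi_n$ is an isomorphism which lowers length by $\ell(d)$.

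It remains to evaluate \eqref{eq:drop}. The sum $\lfloor y_1-y_j\rfloor+\lfloor y_1+y_j\rfloor$ depends only on $y_1$ and the class of $y_j$. Evaluating it at the element of that class in $(0,\frac12)$ shows that it counts the elements of the class in $(\frac12,y_1)$. The roots $\e_1\pm\e_j$ thus contribute $k-q$. In type $C$ the root $2\e_1$ adds $q$, and in type $B$ the root $\e_1$ adds $\lfloor q/2\rfloor=q-m$.
\end{proof}

\subsection{Maximal Elements}

\begin{thm}\label{thm:count}
Let $k\ge2$. In type $B$, the slice $\Sigma_k$ has two maximal elements if $k>2n$ and $k\equiv2,\dots,n-1\pmod{2n}$, and one otherwise. In type $D$, the number of its maximal elements is
\[
\begin{cases}
q&\text{if }k\not\equiv0,1\pmod n,\\
m+1&\text{if }k\equiv0\pmod{\lcm(2n,4)},\\
m-1&\text{if }k\equiv1\pmod{\lcm(2n,4)},\\
m&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{proof}
We apply Lemma~\ref{lem:moves}(ii), with $\D_\eta=\{y:y_1>|y_i|\text{ for }i\ge2\}$. Let $y\in\Sigma_k$. For $j\ge2$, let $g_j$ be the largest element below $y_1$ in the class of $y_j$, so that $|y_j|\le g_j$.

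For $2\le i<j$, a move along $\e_i\pm\e_j$ raises $y_i$ to an arbitrary larger element of $\mp y_j+\Z$. The new $j$th coordinate has absolute value at most the new $i$th coordinate. So no such move ends in $\D_\eta$ exactly when
\begin{equation}\label{eq:M}
g_j<y_i\qquad(2\le i<j\le n).
\end{equation}

Put $p=q/2$ and $r=k-n(q-1)$, so that $1\le r\le n$. The elements of the classes within distance $\frac12$ of $p$ are $p\pm b_1,\dots,p\pm b_n$, where $0<b_1<\dots<b_n<\frac12$. Here $p+b_i$ and $p-b_i$ belong to the same class, and $y_1=p+b_r$. Condition \eqref{eq:M} forces $g_2>\dots>g_n$, and so
\[
(g_2,\dots,g_n)=(p+b_{r-1},\dots,p+b_1,\ p-b_{r+1},\dots,p-b_n).
\]
For $2\le i<n$, the coordinate $y_i$ must lie in the class of $g_i$ and in the interval $(g_{i+1},y_1)$. Thus $y_i=g_i$, with one exception: if $2\le r\le n-1$, then $y_r$ may be either of $p\pm b_1$. Conversely, consider a point of $\Wa x$ with such coordinates $y_1,\dots,y_{n-1}$ and with $|y_n|<y_1$, and also $y_n>0$ in type $B$. It is dominant and satisfies \eqref{eq:M}.

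\smallskip
\emph{Type $B$.} There remain the moves along $\e_i$, which raise $y_i$ to a larger element of $-y_i+2\Z$. For $i<n$, such a move can end in $\D_\eta$ only if $i=r$ and $y_r=p-b_1$. It must then raise $y_r$ to $p+b_1=q-y_r$, which is possible exactly when $q$ is even. So there are two choices of $(y_1,\dots,y_{n-1})$ if $2\le r\le n-1$ and $q$ is odd, and one otherwise.

For each choice, the values of $y_n$ with $y\in\Wa x$ form a set $\pm c+2\Z$. The cosets $c+2\Z$ and $-c+2\Z$ interlace, so maximality requires $y_n$ to be the largest of these values below $y_1$. If $q\ge2$, then $y_1>1$ and this value is positive. If $q=1$ and $2\le r\le n-1$, then $0<y_n\le g_n=x_n$ forces $y_n=x_n$, and parity allows only one of the choices $y_r=x_1$ and $y_r=1-x_1$. As $\Sigma_k$ is nonempty, the count follows.

\smallskip
\emph{Type $D$.} Here \eqref{eq:M} is equivalent to maximality. Given $y_1,\dots,y_{n-1}$, the values of $y_n$ with $y\in\Wa x$ form a single coset $c+2\Z$ in the class of $g_n$, and we must count its elements in $(-y_1,y_1)$. That class consists of two cosets of $\Z$ exchanged by negation. If $r<n$, one of them is $p+b_n+\Z$, which has $q$ elements in this interval. If $r=n$, one of them is $p+b_1+\Z$, which has $q+1$.

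Suppose that $2\le r\le n-1$. The map $(y_r,y_n)\mapsto(q-y_r,q-y_n)$ belongs to $\widetilde D_n$, so the two choices of $y_r$ give cosets $c+2\Z$ and $q-c+2\Z$. Negating the second turns it into $c-q+2\Z$. If $q$ is odd, these two cosets make up $c+\Z$. If $q$ is even, each has $q/2$ elements in the interval. In both cases the total is $q$.

If $r=1$ and $q$ is even, or if $r=n$ and $q$ is odd, we count alternate terms among $2m$ consecutive ones, and obtain $m$. If $r=n$ and $q$ is even, then $k=2nm$, and the maximal points are
\[
(m+x_1,\dots,m+x_{n-1},\,c+x_n),\qquad|c|\le m,\quad c\equiv(n-1)m\pmod2.
\]
There are $m+1$ of them if $nm$ is even, and $m$ otherwise. If $r=1$ and $q$ is odd, then $k=2n(m-1)+1$, and the maximal points are
\[
(m-x_1,\,m-1+x_2,\dots,m-1+x_{n-1},\,c-x_n),\qquad|c|\le m-1,\quad c\equiv m+n(m-1)\pmod2.
\]
There are $m-1$ of them if $n(m-1)$ is even, and $m$ otherwise.
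\end{proof}

\begin{exam}
In $\widetilde B_3/B_3$, the slice $\Sigma_8$ consists of the coroot lattice points
\[
(0,2,0),\quad(1,2,1),\quad(1,2,-1),\quad(-1,2,1),\quad(2,2,0),\quad(-1,2,-1),
\]
of lengths $6,7,8,9,9,10$. The map $\Phi_3$ deletes the middle coordinate and gives elements of $\widetilde B_2/B_2$ of lengths $0,1,2,3,3,4$. The last two points are both maximal, so $\Sigma_8$ is not an interval.
\end{exam}

\section{When the Slices Are Intervals}\label{sec:intervals}

By Theorem~\ref{thm:main}, a slice is an interval of $\Wa^I$ exactly when it has a unique maximal element.

\subsection{The Classification}

Let $\A_\circ^J\subset V_J$ be the fundamental alcove of $\Psi_J$, and let $U$ be the set of minimal representatives for $\Wa_J/W_J$. For $j\notin J$ and $z\in V_J$, put $c_j(z)=-(z,\alpha_j)$. Write $z$ in terms of simple coroots. Then $c_j(z)$ is a positive combination of the coefficients of $z$ at the neighbors of $j$ in $J$. For $z\in\A_\circ^J$ and $t\in\R^{I\setminus J}$, define
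\[
\Id(z,t)=\{u\in U:c_j(u^{-1}z)<t_j\text{ for all }j\notin J\}.
\]
This set is finite, since every component of $J$ has a contact node.

\begin{lem}\label{lem:images}
The images of the $J$-slices under $\pi$ are exactly the nonempty sets $\Id(z,t)$.
\end{lem}

\begin{proof}
Given a slice, write $y(d)=z+p$ with $z\in\A_\circ^J$ and $p\in V_J^\perp$, and put $t_j=(p,\alpha_j)$. For $u\in U$, the point $y(du)=u^{-1}z+p$ is dominant exactly when $u\in\Id(z,t)$.

Conversely, each $t$ arises from a unique $p\in V_J^\perp$. Decreasing the $t_j$ slightly does not change $\Id(z,t)$, so we may assume that $z+p$ lies on no root hyperplane. Then $z+p=d^{-1}x$ for some $x\in\A_\circ$ and $d\in\Wa$, and $d$ is distinguished because $z\in\A_\circ^J$. The slices do not depend on $x$, so the first paragraph applies.
\end{proof}

\begin{thm}\label{thm:class}
Every $J$-slice of $\Wa^I$ is an interval if and only if conditions {\rm(a)} and {\rm(b)} of Theorem {\rm C} hold.
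\end{thm}

\begin{proof}
\emph{Sufficiency.} Let $y$ be maximal in a slice. By (a), each $c_j$ involves at most one component. Let $z=(z_1,\dots,z_N)$ be the projection of $y$ to a component of type $A_{N-1}$ or $C_N$. Use standard coordinates in which the contact node is $\e_1-\e_2$. By (b), the inequalities involving this component reduce to a single inequality $z_1<t$, with $t$ determined by the slice. A move in this component therefore ends in $\D_\eta$ exactly when all the new coordinates are less than $t$ in type $A$, or less than $t$ in absolute value in type $C$.

Let the class of $z_l$ be $z_l+\Z$ in type $A$ and $\pm z_l+\Z$ in type $C$. The $N$ classes are distinct, and the set of them depends only on the slice. For $i<l$, a move can raise $z_i$ to any larger element of the class of $z_l$. Such a move lowers $z_l$ in type $A$, and in type $C$ it leaves $|z_l|$ at most the new $z_i$. So by Lemma~\ref{lem:moves}(ii), the class of $z_l$ misses $(z_i,t)$. In type $C$, the moves along $2\e_i$ show that $-z_i+\Z$ misses $(z_i,t)$ as well. It follows that $z_i+1\ge t$, provided that $i<N$ in type $A$.

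Thus $z_i$ is the largest number below $t$ in the union of the classes of $z_i,\dots,z_N$, for $i<N$ in type $A$ and for $i\le N$ in type $C$. This determines these coordinates in turn, and in type $A$ the last coordinate is determined by $\sum z_i=0$. Hence $y$ is unique.

\smallskip
\emph{Necessity.} Suppose that all slices are intervals. Let $z\in\A_\circ^J$ and $u',u''\in U$. We claim that there is $u\in U$ with $u\ge u',u''$ and
\begin{equation}\label{eq:join}
c_j(u^{-1}z)=\max\big(c_j(u'^{-1}z),\,c_j(u''^{-1}z)\big)\qquad\text{for all }j\notin J.
\end{equation}
Indeed, take each $t_j$ slightly larger than the right side, and let $u$ be the greatest element of $\Id(z,t)$, which exists by Lemma~\ref{lem:images}. Finiteness gives ``$\le$'' in \eqref{eq:join}, and Lemma~\ref{lem:moves}(i) gives ``$\ge$''.

Suppose that $j$ is adjacent to two components, and let $u'$ and $u''$ be their affine simple reflections. Each adds to $z$ a positive multiple of the coroot of a highest root, so they increase $c_j(z)$ by positive amounts $\delta'$ and $\delta''$. If $u\ge u',u''$, then $u\ge u'u''$, and so $u^{-1}$ increases $c_j(z)$ by at least $\delta'+\delta''$. This contradicts \eqref{eq:join}, and proves (a).

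The Dynkin diagram is a tree, so each nonzero $c_j$ is now a positive multiple of a single coefficient. Fix a component $\Psi'$, with Weyl group $W'$ and fundamental alcove $\A'$. Then \eqref{eq:join} holds within this component, with the $c_j$ replaced by the functions $(\cdot,\varpi_i)$. Here $i$ runs over the contact nodes of $\Psi'$, and the $\varpi_i$ are fundamental weights of $\Psi'$.

Fix one such weight $\varpi=\varpi_i$. For $u$ in the quotient for $\Psi'$, consider the affine function $F_u(z)=(u^{-1}z,\varpi)$. Suppose that $F_{u'}$ and $F_{u''}$ agree at some $z\in\A'$, and choose $u$ as in \eqref{eq:join}. By Lemma~\ref{lem:moves}(i), the function $F_u-F_{u'}$ is nonnegative on the open set $\A'$. It vanishes at $z$, so it is zero. Likewise $F_u=F_{u''}$. Thus distinct functions $F_u$ never agree at a point of $\A'$.

Now take $u^{-1}$ to be an element of $W'$ followed by translation by a strictly dominant vector $\lambda$ of the coroot lattice. The number $(\lambda,\varpi)$ can be any sufficiently large integer. So the $F_u$ include $(\cdot,\mu)+c$ for every $\mu\in W'\varpi$ and every large integer $c$. Therefore the hyperplanes
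\[
(\cdot,\mu-\nu)=c\qquad(\mu\ne\nu\text{ in }W'\varpi,\ c\in\Z)
\]
all miss $\A'$. This family is stable under the affine Weyl group of $\Psi'$, so its members miss every alcove and are root hyperplanes. Taking $c=1$, we find $\mu-\nu=\alpha/b$ for a root $\alpha$ and a positive integer $b$. Since $\mu-\nu$ lies in the root lattice, $b=1$.

So the difference of any two distinct weights in $W'\varpi$ is a root. In particular $\varpi$ is minuscule, and we go through the list of minuscule weights \cite[Ch.~VIII, \S7.3]{Bourbaki}. The following differences are not roots:
\begin{itemize}
\item $\e_1+\e_2-\e_3-\e_4$, for an interior node in type $A$;
\item $\e_1+\e_2+\e_3$, for the spin weight of $B_N$ with $N\ge3$;
\item $2\e_1$ and $\e_1+\e_2+\e_3+\e_4$, for the vector and half-spin weights of $D_N$ with $N\ge4$.
\end{itemize}
In types $E_6$ and $E_7$ the orbits have $27$ and $56$ elements. Only $16$ and $27$ roots $\alpha$, respectively, satisfy $(\varpi,\alpha^\vee)=1$, so some difference $\varpi-\nu$ is not a root. What remains is an end node in type $A$, or the short end in type $C_N$ with $N\ge2$.

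Finally, suppose that $\Psi'$ has two contact nodes. Then $\Psi'=A_{N-1}$ with $N\ge3$, and they are its two ends. The functions $(\cdot,\varpi_i)$ are $z_1$ and $-z_N$. Consider
\[
\tfrac1N(2N+1,\,2,\,3,\,4,\dots,N)\qquad\text{and}\qquad\tfrac1N(1,\,N+2,\,N+3,\,4,\dots,N),
\]
each sorted decreasingly and translated by the same multiple of $(1,\dots,1)$ to have sum zero. They lie in one orbit of the affine Weyl group, and on no root hyperplane. By \eqref{eq:join}, this orbit contains a point with $z_1-z_N=\frac{2N+1}N-\frac1N=2$. That point lies on a root hyperplane, a contradiction. This proves (b).
\end{proof}

Inspecting the Dynkin diagrams gives the following.

\begin{cor}
Suppose that $\Psi$ has rank $n\ge2$ and $|J|=n-1$. All $J$-slices of $\Wa^I$ are intervals if and only if $(\Psi,\Psi_J)$ is one of $(A_n,A_{n-1})$, $(B_n,A_{n-1})$, $(C_n,A_{n-1})$, $(C_n,C_{n-1})$, and $(G_2,A_1)$.
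\end{cor}

\subsection{The Number of Maximal Elements}

\begin{thm}\label{thm:growth}
Let $|I|\ge2$ and $J=I\setminus\{j\}$, and let $L$ be the set of leaves of the Dynkin diagram other than $j$. There are constants $\kappa,\kappa'>0$, depending only on $\Psi$, such that the number of maximal elements of every $J$-slice of $\Wa^I$ lies between $\kappa(\ell(d)+1)^{|L|-1}$ and $\kappa'(\ell(d)+1)^{|L|-1}$.
\end{thm}

\begin{proof}
Below, ``bounded'' means bounded in terms of $\Psi$. Let $\varpi_j$ be the $j$th fundamental weight of $\Psi$. The number $t=(y,\varpi_j)>0$ is constant on the slice. The sum of the roots in $\Psi^+\setminus\Psi_J$ is a positive multiple of $\varpi_j$, so \eqref{eq:drop} shows that $\ell(d)+1$ and $t+1$ are comparable. Let
\[
F=\{p\in\overline{\Ch}:(p,\varpi_j)=1\text{ and }(p,\alpha_l)=0\text{ for all }l\notin L\}.
\]
This is a simplex of dimension $|L|-1$.

Let $y$ be maximal and let $l\notin L$. The diagram $I\setminus\{l\}$ has a component not containing $j$. Its highest root $\beta$ lies in $\Psi_J$, and satisfies $(\beta^\vee,\alpha_i)\ge0$ for $i\ne l$ and $(\beta^\vee,\alpha_l)\ge-3$. The shortest move along $\beta$ adds $\delta\beta^\vee$ to $y$, where $0<\delta<1$. If $(y,\alpha_l)\ge3$, this move ends in $\Ch$, contrary to Lemma~\ref{lem:moves}(ii). Hence $(y,\alpha_l)<3$ for all $l\notin L$, and $y$ is within bounded distance of $tF$. Only $O((t+1)^{|L|-1})$ alcoves meet such a neighborhood of $tF$. This gives the upper bound.

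For the lower bound, it suffices to show that, when $t$ is large, every point of $tF$ is within bounded distance of a maximal element. Fix $y^\circ\in\Ch$ with $(y^\circ,\varpi_j)=1$. Choose $M$ so that $\Ch$ contains the closed ball about $My^\circ$ whose radius is the covering radius of the coroot lattice $Q_J^\vee$ in $V_J$. Let $t\ge M$ and $p\in F$. The ball of the same radius about $(t-M)p+My^\circ$ lies in $\Ch$ and meets $y(d)+Q_J^\vee$. So the slice has a point $y$ within bounded distance of $tp$. In particular, $(y,\alpha_l)\le M'$ for all $l\notin L$, where $M'$ is bounded.

Let $y'$ be a maximal element above $y$. By Lemma~\ref{lem:moves}(i), we have $y'-y=\sum b_i\alpha_i^\vee$ with all $b_i\ge0$, and $b_j=0$. For $l\notin L$, the inequality $(y',\alpha_l)>0$ gives $b_i\le2b_l+M'$ for each neighbor $i$ of $l$. On the path from $j$ to any node, all nodes before the last lie outside $L$. Hence all the $b_i$ are bounded, and $y'$ is within bounded distance of $tp$.
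\end{proof}

\section{Kazhdan--Lusztig Polynomials and Schubert Calculus}\label{sec:schubert}

We return to the setting of Section~\ref{sec:proj}. A superscript or subscript $f$ marks objects computed in $\W_f$. Elements of slices are $f$-positive, so the two theorems below imply Theorem D.

\begin{thm}\label{thm:KL}
If $w=du$ is $f$-positive and $u'\in\W_f$, then $R_{du',du}=R^f_{u',u}$ and $P_{du',du}=P^f_{u',u}$.
\end{thm}

\begin{proof}
Put $z=du'$. By Theorem~\ref{thm:general}(iii), we may assume that $z\le w$. We induct on $\ell(w)$, the case $w=1$ being clear. Let $s$ be the first letter of a reduced word for $w$; then $sw$ is again $f$-positive. Recall from \cite[Section 5.1]{BB} that $R_{z,w}=R_{sz,sw}$ if $sz<z$, and that $R_{z,w}=qR_{sz,sw}+(q-1)R_{z,sw}$ otherwise, where $q$ is now an indeterminate.

If this letter is perpendicular, then $z\not\le sw$ by Lemma~\ref{lem:key}, so $sz<z$ by the lifting property. The elements $sz$ and $sw$ lie in one coset and project to $u'$ and $u$, so the claim follows by induction. If the letter is parallel, then $sd=ds'$ and $s'u<_fu$. Moreover $z^{-1}a_s=u'^{-1}a_{s'}$, so $sz<z$ exactly when $s'u'<_fu'$. The recursions in $\W$ and $\W_f$ then agree term by term.

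The polynomial $P_{z,w}$ is determined by the $R$-polynomials and length differences on $[z,w]$. These are preserved by $\pi$, by the above and Theorem~\ref{thm:general}.
\end{proof}

Now let $R$ be the set of real roots of a symmetrizable Kac--Moody algebra. We view an equivariant Schubert class $\xi^z$ as a function $\W\to\operatorname{Sym}(E)$ by restriction to fixed points. For a reduced word $w=s_1\cdots s_p$, put $\gamma_i=s_1\cdots s_{i-1}a_{s_i}$. The formula of Andersen--Jantzen--Soergel and Billey (see \cite{Billey} and \cite[Chapter 11]{Kumar}) states that
\[
\xi^z(w)=\sum_T\prod_{i\in T}\gamma_i,
\]
where $T$ runs over the reduced subwords with product $z$. The same formula, with the roots $R_f$, gives the classes $\xi_f^u$ of $\W_f$. The structure constants are defined by $\xi^{z'}\xi^z=\sum_wc_{z',z}^w\xi^w$, and $c_{z',z}^w=0$ unless $w\ge z'$.

\begin{thm}\label{thm:schubert}
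If $w=du$ is $f$-positive, then for every $z\in\W$,
\[
\xi^z(du)=\sum_{u'\le_fu}c_{d,z}^{du'}\cdot d\big(\xi_f^{u'}(u)\big).
\]
\end{thm}

\begin{proof}
Fix a reduced word for $w$, and let $u'\le_fu$. By Lemma~\ref{lem:key}, \eqref{eq:subword}, and Theorem~\ref{thm:general}, a reduced subword for $du'$ consists of all the perpendicular letters together with a set $P$ of parallel letters such that $\prod_{i\in P}s_i'$ is a reduced word for $u'$. For a parallel letter $i$ we have $a_{s_i}=d_ia_{s_i'}$, and hence
\[
\gamma_i=s_1\cdots s_{i-1}d_i\,a_{s_i'}=d\Big(\prod_{j<i,\ j\text{ parallel}}s_j'\Big)a_{s_i'}.
\]
This is $d$ applied to the corresponding root for the reduced word of $u$. The product of the $\gamma_i$ over the perpendicular letters is $\xi^d(w)$, which is nonzero. Therefore
\[
\xi^{du'}(w)=\xi^d(w)\cdot d\big(\xi_f^{u'}(u)\big).
\]
Now evaluate the expansion of $\xi^d\xi^z$ at $w$. Only the elements of $[d,w]$ contribute, and by Theorem~\ref{thm:general}(iii) these are the $du'$ with $u'\le_fu$. Dividing by $\xi^d(w)$ gives the result.
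\end{proof}

\end{document}
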